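# Level Lines of the Whole-Plane Gaussian Free Field: Pathwise Reversibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Wu showed that the continuum exploration processes of the whole-plane GFF from $0$ to $\infty$ and from $\infty$ to $0$ have the same transition regions. We prove that each process is the time reversal of the other. Almost surely, at all but countably many times they are at the same Jordan curve, and at each remaining time they bound two of the three faces of a figure-eight. We also construct the sequence of level loops for every height difference $r\lambda$ with $r\in(0,2)$, and determine exactly which of its loops are preserved by reversal.

## 1 Introduction

Take a generic smooth function on the sphere and two points $x,y$. The contours separating $x$ from $y$ are Jordan curves, apart from figure-eights at the saddles, and they are the same whether one lists them from $x$ or from $y$. We prove that this remains true for the Gaussian free field (GFF), whose contours are defined through a Markovian exploration with a starting point and a direction.

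Level lines of the GFF were constructed by Schramm and Sheffield [SS]. A line of *level* $a$ has boundary value $a+\lambda$ on one side and $a-\lambda$ on the other; in [WW1, WW2] it is said to have height $-a$. Wang and Wu [WW2] explored the whole-plane GFF by a sequence of such loops, and by a continuum limit of these sequences. Their reversibility theorem [WW2, Theorem 1.2.6] concerns the discrete set of times at which the orientation of the loops changes. It does not match the loops between these times, or the two clocks. We match both, at every time.

We write $\mathbb U$ for the unit disc and normalize the GFF so that $\lambda=\sqrt{\pi/8}$. We give the whole-plane GFF $h$ an additive constant distributed according to Lebesgue measure. The resulting $\sigma$-finite law, to which "almost surely" refers, is invariant under Möbius maps and under adding constants. Modulo $p\mathbb Z$ it yields the probability law of the whole-plane GFF modulo $p\mathbb Z$ [MS]. In statements about probabilities, the field and all levels are taken jointly modulo $p\mathbb Z$ for a specified $p$.

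### 1.1 Sequence of level loops

A **state** $(O,H,\sigma)$ consists of a simply connected domain, a level and a sign. The sign records the orientation of the loop $L=\partial O$. A GFF *in this state* is a GFF in $O$ with boundary value $H+\sigma\lambda$.

Fix $\delta=r\lambda$ and a target $y$. The **$\delta$-exploration** of such a field is the following sequence of states. Put $H_{n+1}=H_n+\sigma_n\delta$, and draw in $O_n$ all lines of level $H_{n+1}$ that start from the boundary. Let $O_{n+1}$ be the complementary component containing $y$, and let $H_{n+1}+\sigma_{n+1}\lambda$ be its boundary value.

This step makes sense exactly when $0<r<2$. For $r<1$ it produces the alternating height-varying sequence of [WW2]. The step $n$ and the loop $L_n$ are called **transitions** if $\sigma_n\ne\sigma_{n-1}$.

A $\delta$-exploration of the whole-plane GFF **from $\infty$ to $0$** is a sequence of states indexed by $\mathbb Z$ (up to shift), with levels in $\delta\mathbb Z$, coupled with $h$ so that the following hold with $p=\delta$.

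1. The domains are bounded, decrease to $\{0\}$, and have union $\mathbb C$.
2. For $\rho>0$, let $T_\rho$ be the first time at which the domain is contained in $\rho\mathbb U$. Given the process up to $T_\rho$, the field in $O_{T_\rho}$ is a GFF in the current state, and the rest of the process is its exploration targeted at $0$.

Explorations from $x$ to $y$ are defined by a Möbius map.

**Theorem 1.1.1.** *For every $r\in(0,2)$ and $x\neq y$, the $r\lambda$-exploration from $x$ to $y$ exists, is unique, and is determined by $h$ modulo $r\lambda\mathbb Z$.*

For $r<1$ this is contained in [WW2, Theorems 1.1.1 and 1.1.2]. The next statement has no counterpart there.

**Theorem 1.1.2.** *Fix $r\in(0,2)$ and $x\ne y$. Almost surely, the $r\lambda$-explorations from $x$ to $y$ and from $y$ to $x$ have the same non-transition loops, with the same levels and the same high sides. No transition loop of one exploration occurs, with the same level and high side, in the other.*

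### 1.2 Continuum exploration process

Letting $\delta\to0$ gives the alternating **continuum exploration** $(O_u,H_u,\sigma_u)$ of [WW2], recalled in Section 3.1. Its level is continuous, with slope $2\lambda\sigma_u$, and its sign changes at a discrete set of **transition times**.

The domain jumps at a countable dense set of times. At such a time a Jordan domain, the **bubble**, appears in $O_{u-}$. If the bubble contains the target, it becomes $O_u$ and $u$ is a transition time. Otherwise its closure is removed from $O_{u-}$.

The exploration from $x$ to $y$ is indexed by $\mathbb R$, up to translation, and is defined by conditions 1 and 2 with $p=2\lambda$. The process of [WW2], which is coupled with the field modulo $\mathbb R$, takes this form after adding an independent uniform constant.

Two Jordan domains in $\hat{\mathbb C}$ whose closures meet in exactly one point are the **lobes** of a **figure-eight**. The complement of their closures is its **outer face**. Our main result is the following.

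**Theorem 1.2.1.** *Fix $x\ne y$. The continuum explorations from $x$ to $y$ and from $y$ to $x$ are determined by $h$ modulo $\mathbb R$. Their time origins can be chosen so that, with*
$$O_u=O^{x\to y}_u,\qquad V_u=O^{y\to x}_{-u},$$
*the following hold almost surely, simultaneously for all $u\in\mathbb R$.*

1. *$H^{x\to y}_u=H^{y\to x}_{-u}$.*
2. *If neither $O$ nor $V$ jumps at $u$, then $O_u$ and $V_u$ are the two sides of a Jordan curve. In particular,*
$$L^{x\to y}_u=L^{y\to x}_{-u}.$$
3. *At a transition time, $O_u$ and $V_u$ are the lobes of a figure-eight.*
4. *At any other jump time, exactly one exploration jumps. Its bubble and the domain of the other exploration are the lobes of a figure-eight, and its own domain is the outer face.*

By items 3 and 4, the identity in item 2 fails at every jump time, so the exceptional set cannot be reduced. Item 3 contains [WW2, Theorem 1.2.6], because in both directions the transition region is the closure of the outer face.

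In [WW2] the loops are quasisimple, that is, boundaries of simply connected domains. The theorem determines their topology at all times.

**Corollary 1.2.2.** *Almost surely, every $L_{u-}=\partial O_{u-}$ is a Jordan curve, and every $L_u$ is a Jordan curve or a figure-eight. The same holds for the exploration started from the boundary of a Jordan domain, and hence for the $\mathrm{CLE}_4$ growth process of Werner and Wu [WeW].*

### 1.3 Relation to previous works and outline

Kemppainen and Werner [KW] proved that the law of nested CLE on the sphere is invariant under inversion. Aru, Lupu and Sepúlveda [ALS2] showed that certain GFF interfaces in an annulus can be discovered from either boundary component. Our Proposition 2.3.3 is a whole-plane statement of this kind, with a different proof. Such statements concern a fixed level, and the main additional task is to control all levels at once.

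Kammerer, Kavvadias, Miller and Tian [KKMT] constructed a metric on $\mathrm{CLE}_4$, determined by the loops, whose balls from the boundary are given by the growth process of [WeW]. The symmetry of that metric compares balls within one $\mathrm{CLE}_4$. Our two explorations share the field, but discover different bubbles.

The paper is organized as follows.

- In Section 2 we show that level loops are local functions of the field, and prove Theorems 1.1.1 and 1.1.2. Locality of a chordal level line is due to [SS]. Our proof rests on the convergence of sign clusters in [ALS3].
- In Section 3 we prove Theorem 1.2.1. The compactness estimate there uses a sign-flipping idea of Aru and Sepúlveda [AS, Section 6]. The use of a third point at transition times follows [WW2, Section 3.5].

From [WW2] we use only results on explorations started from a boundary. The merging statement [WW2, Theorem 1.1.3] needs a correction, which is given in Remark 3.4.1.

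## 2 Sequence of level loops

### 2.1 Local sets and the whole-plane GFF

Let $h$ be a GFF with constant boundary value $c$ in a simply connected domain $D$. Let $I\ni c$ be a compact interval of length at least $2\lambda$, or a closed half-line. We write $\mathbb A_I$ for the corresponding two-valued set [ASW] or first passage set [ALS1]. For a half-line with endpoint $b$, we call it the *first passage set to $b$*.

The components of $D\setminus\mathbb A_I$ are its **holes**. Each hole has a **label**, which is an endpoint of $I$. Given the holes and labels, the restrictions of $h$ to the holes are independent GFFs with the labels as boundary values. If $c$ is an endpoint of $I$, the only hole is $D$. Step $n$ of a $\delta$-exploration uses $I=[H_n-\lambda,H_n+\lambda]$.

We use the following known facts.

**(A1)** The holes and labels are determined by $h$. The construction commutes with conformal maps, with adding constants, and with $h\mapsto-h$. If $D$ is a Jordan domain, so are the holes. A fixed point $z$ lies almost surely in a hole $O$. The label of $O$ and $\frac1{2\pi}\log\frac{\mathrm{CR}(D;z)}{\mathrm{CR}(O;z)}$, where CR is the conformal radius, have the law of the exit point and exit time from $I$ of Brownian motion started at $c$. See [ASW, AS, ALS1].

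**(A2)** If $I\subset I'$, then $\mathbb A_{I'}$ is obtained by taking $\mathbb A_I$ and then $\mathbb A_{I'}$ in each hole. This is the standard consequence of the uniqueness theorems [ASW, Proposition 2] and [ALS1, Theorem 4.3].

**(A3)** For $I=[c-2\lambda,c+2\lambda]$ the holes form a $\mathrm{CLE}_4$ (Miller and Sheffield, see [ASW]). Their closures are disjoint and contained in $D$. If $D$ is a Jordan domain, only finitely many exceed any given positive diameter [SW]. Iterating in the holes gives the nested $\mathrm{CLE}_4$, whose domains around a fixed point shrink to that point.

**(A4)** Suppose that $D$ is a Jordan domain, $I$ has length $2\lambda$, and $c$ is interior to $I$. For each hole $O$, the set $\partial O\cap\partial D$ has at least two points, and each component of $\partial O\setminus\partial D$ lies on the boundary of a single hole with the other label [AS, Section 3.2.1 and Remark 3.2].

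**(A5)** Let $c=0$ and let $D$ be a bounded smooth Jordan domain. The sign clusters of $h$ are compact connected subsets of $D$, determined by $h$, and only finitely many exceed any given positive diameter. The outer boundaries of the positive clusters enclose exactly the nested $\mathrm{CLE}_4$ domains with label $2\lambda$ whose parent has label $0$. The zero-boundary metric graph GFF on the square-lattice approximations of $D$ converges in law to $h$, jointly with its signed clusters. Here clusters are listed by decreasing diameter and converge in the Hausdorff metric [ALS3, Theorems 1–3 and Section 3].

**(A6)** Fix $p,\rho>0$, and let $h_R$ be a GFF in $R\mathbb U$ with a fixed constant boundary value. Modulo $p\mathbb Z$, its restriction to $\rho\mathbb U$ converges in total variation, as $R\to\infty$, to that of the whole-plane GFF. For $R>\rho$ the two laws are equivalent [MS, Propositions 2.10 and 2.11].

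### 2.2 Locality

Keep the notation of Section 2.1 and fix a level $a$. Call a sign $s$ *admissible* if $s(a+s\lambda-c)>0$. Take the holes of the first passage set to $a+s\lambda$ and give them the sign $s$. In each of them, take the holes of the first passage set to $a-s\lambda$ and give them the sign $-s$. Continue in this way, and let $\Gamma_a^s(h)$ be the family of all signed domains obtained.

If $c\in a+\lambda+2\lambda\mathbb Z$, then by (A2) this family consists of the nested $\mathrm{CLE}_4$ domains at which the label passes from $a-\lambda$ to $a+\lambda$ or back.

Call a field $g$ on an open set $\Omega\subset\hat{\mathbb C}$ **locally free** if, on each smooth Jordan domain with closure in $\Omega$, its law is absolutely continuous with respect to that of a GFF in a larger Jordan domain. This covers GFFs with constant boundary values and, by (A6), the whole-plane GFF.

**Proposition 2.2.1.** *There is a measurable rule which assigns to a locally free field $g$ on $\Omega$ a countable family $\Lambda(g)$ of signed Jordan domains with closures in $\Omega$, and which has the following properties almost surely.*

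1. *For all open $\Omega'\subset\Omega$ simultaneously, $\Lambda(g|_{\Omega'})=\{O\in\Lambda(g):\overline O\subset\Omega'\}$.*
2. *$\Lambda$ commutes with any given conformal map.*
3. *If $h$ is a GFF in $D$ with constant boundary value and $s$ is admissible, then*
$$\Lambda(h-a)=\{O\in\Gamma^s_a(h):\overline O\subset D\}.$$

*Proof.* *First*, we compare sign clusters in two domains. Let $W\Subset D\Subset D'$ be bounded smooth Jordan domains, and let $h'$ be a zero-boundary GFF in $D'$. Write $h'|_D=h+\mathfrak g$, where $h$ is a zero-boundary GFF in $D$ and $\mathfrak g$ is an independent harmonic function. Explicitly, $h=\sum_j(h',e_j)_\nabla e_j$ for an orthonormal basis $e_j\in C_c^\infty(D)$ of $H_0^1(D)$. This formula involves only $h'|_D$.

Take $\chi\in C_c^\infty(D)$ equal to $1$ near $\overline W$, and put $g=h+\chi\mathfrak g$. By the Cameron–Martin theorem, the law of $g$ is absolutely continuous with respect to that of $h$, so $g$ has sign clusters. We claim that $g$ and $h'$ have the same positive clusters inside $W$.

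On the metric graphs, decompose $\phi_n'=\phi_n+\mathfrak g_n$ in the same way. Let $f_n$ be linear on edges and equal to $\chi\mathfrak g_n$ at vertices, and put $\psi_n=\phi_n+f_n$. Then $\psi_n=\phi_n'$ on $W$ for large $n$. By the convergence of discrete Green's functions, $(\phi_n',\psi_n)$ converges in law to $(h',g)$.

The variance of $\mathfrak g_n$ is bounded on compact subsets of $D$, uniformly in $n$. The interior estimates for discrete harmonic functions therefore show that the Dirichlet energies $\mathcal E(f_n)$ are tight. Given $\mathfrak g_n$, the density of the law of $\psi_n$ with respect to that of $\phi_n$ has second moment $e^{\mathcal E(f_n)}$. So for each $\eta>0$ there is $C$ such that
$$\mathbb P[\psi_n\in A]\le\eta+C\,\mathbb P[\phi_n\in A]^{1/2}\qquad\text{for all $n$ and all measurable $A$.}$$
It follows that the laws of $\psi_n$ together with its clusters are tight, and that every limit point is absolutely continuous with respect to the limit in (A5). That limit is carried by the graph of the map from fields to clusters. Hence the clusters of $\psi_n$ converge to those of $g$, jointly with the convergence of the clusters of $\phi'_n$ to those of $h'$.

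Pass to an almost surely convergent coupling. A positive cluster of $h'$ inside $W$ is a limit of positive clusters of $\phi_n'$ inside $W$, and these are also clusters of $\psi_n$. Their ranks in the list for $\psi_n$ are bounded, since the diameters of the clusters of $g$ tend to zero. The limit is therefore a positive cluster of $g$. The converse follows in the same way, and the claim is proved.

*Second*, we build a local rule. Let $W$ exhaust $D$. We obtain a measurable map $\Phi_D$, not depending on $D'$, such that $\Phi_D(h'|_D)$ is the family of domains enclosed by the positive clusters of $h'$ contained in $D$.

For $D_1\subset D_2$, the map $\Phi_{D_1}$ selects those domains given by $\Phi_{D_2}$ whose closures lie in $D_1$. This holds for $h'$, and so for every locally free field. If $\varphi$ is conformal near $\overline D$, choose $D'$ with closure in its domain. Conformal invariance in $D'$ shows that $\varphi$ carries $\Phi_D$ to $\Phi_{\varphi(D)}$. This also defines $\Phi_D$ for every smooth Jordan domain in the sphere.

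Fix a countable family of smooth Jordan domains that contains a neighborhood basis of every closed Jordan domain. Let $\Phi(g)$ be the union of $\Phi_D(g|_D)$ over its members $D\Subset\Omega$. Then $\Phi$ has properties 1 and 2.

*Third*, we change the boundary value. Let $P(c,s)$ be the following assertion: for a GFF $h$ with boundary value $c$, the positive members of $\Gamma_\lambda^s(h)$ with closure in the domain form $\Phi(h)$. By conformal invariance, it holds in every simply connected domain once it holds in one. By (A5), $P(0,+)$ is true.

Assume $P(c,s)$. Let $O$ be the hole around a fixed point of some $\mathbb A_I$, and condition on its label being $c'$. Suppose that the members of $\Gamma^s_\lambda(h)$ and of $\Gamma^{s'}_\lambda(h|_O)$ with closure in $O$ are the same. Conditioning on $O$ and using property 1, we obtain $P(c',s')$. By (A2), this applies in the following cases.

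| $(c,s)$ | $I$ | $(c',s')$ |
|---|---|---|
| $(0,+)$ | $(-\infty,c']$ | $(c',+)$ with $0<c'<2\lambda$ |
| $(0,+)$ | $[c',2\lambda]$ | $(c',+)$ with $c'<0$ |
| $(0,+)$ | $(-\infty,2\lambda]$ | $(2\lambda,-)$ |
| $(2\lambda,-)$ | $[c',\infty)$ | $(c',-)$ with $0<c'<2\lambda$ |
| $(2\lambda,-)$ | $[0,c']$ | $(c',-)$ with $c'>2\lambda$ |

These cases cover all admissible pairs.

*Finally*, let $\Lambda(g)$ consist of $\Phi(\lambda+g)$ with sign $+$ and $\Phi(\lambda-g)$ with sign $-$. Property 3 follows from the third step and the symmetries in (A1). ∎

The members of $\Lambda(h-a)$ are called the **level domains** of $h$ of level $a$.

### 2.3 Level loops of the whole-plane GFF

For an initial state $(O_0,H_0,\sigma_0)$ and a level $a$, put $s(a)=+$ if $H_0<a$ or $(H_0,\sigma_0)=(a,-)$. Otherwise put $s(a)=-$. This sign is admissible.

**Lemma 2.3.1.** *Let $\delta\in(0,2\lambda)$ and $a\in H_0+\delta\mathbb Z$. The members of $\Gamma_a^{s(a)}(h)$ containing the target are exactly the signed domains $(O_n,\sigma_n)$, $n\ge1$, of the $\delta$-exploration for which $H_n=a$ and $n$ is not a transition.*

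*Proof.* Assume $s(a)=+$. By (A1), the steps are transitions independently, each with probability $\delta/2\lambda$. The levels at every second transition thus form a symmetric random walk. So the first index $N$ with $(H_N,\sigma_N)=(a,+)$ is finite.

Up to step $N$ the levels are at most $a$, so all intervals used lie in $(-\infty,a+\lambda]$. By (A2), $O_N$ is the hole around the target of the first passage set to $a+\lambda$. If $1\le n\le N$ and $H_n=a$, then $\sigma_{n-1}=+$, so $n$ is a transition unless $n=N$. Now repeat the argument from step $N$ with the signs reversed. ∎

Taking $a=H_0$ and using (A3), we see that every $\delta$-exploration shrinks to its target. For the rest of Section 2, $h$ is the whole-plane GFF.

**Lemma 2.3.2.** *Fix $p\in(0,2\lambda]$ and $\rho>0$. Among the level domains with level in $p\mathbb Z$ that contain $0$ and have closure in $\rho\mathbb U$, there is a largest one, $E_\rho$. Given $E_\rho$, its level and its sign, the field in $E_\rho$ is a GFF in this state. Moreover, $E_\rho\uparrow\mathbb C$ as $\rho\to\infty$.*

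*Proof.* Let $h_R$ be a GFF in the state $(R\mathbb U,0,+)$, with $R>\rho$. Apply Proposition 2.2.1 and Lemma 2.3.1. For $p<2\lambda$, the level domains in question are the non-transition domains of the $p$-exploration with closure in $\rho\mathbb U$. For $p=2\lambda$, they are the nested $\mathrm{CLE}_4$ domains around $0$ with closure in $\rho\mathbb U$. In both cases $E_\rho$ is reached at a stopping time, so the first two assertions hold for $h_R$.

The domain $E_\rho$, its sign, and the field in it minus its level are functions of the field in $\rho\mathbb U$ modulo $p\mathbb Z$. These functions do not depend on $R$, so (A6) transfers both assertions to $h$. Finally, $E_\rho$ increases with $\rho$, and the law of $\rho^{-1}E_\rho$ does not depend on $\rho$. This gives the last assertion. ∎

The idea of the next proof is that the loops separating two points can be recovered from the loops that do not separate them.

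**Proposition 2.3.3.** *Fix $a$. Almost surely, whenever $O$ is a level domain of level $a$ and sign $\sigma$, the domain $\hat{\mathbb C}\setminus\overline O$ is a level domain of level $a$ and sign $-\sigma$.*

*Proof.* We may take $a=0$, and we consider all levels in $2\lambda\mathbb Z$ together. By countability and Möbius invariance, it suffices to treat the bounded level domains containing $0$. For a level domain of level $b$ and sign $\sigma$, call $b+\sigma\lambda$ its inner value and $b-\sigma\lambda$ its outer value.

By Lemma 2.3.2 and Proposition 2.2.1, the level domains with closure in $E_\rho$ form the nested $\mathrm{CLE}_4$ of $E_\rho$. So the bounded level domains around $0$ form a sequence $(U_j)_{j\in\mathbb Z}$ with $\overline{U_{j+1}}\subset U_j$, which exhausts $\mathbb C$ and shrinks to $0$. Their inner values $v_j$ satisfy $|v_{j+1}-v_j|=2\lambda$.

Call a level domain *lateral* if its closure avoids $0$ and $\infty$. Let $S_v$ be the closure in $\mathbb C\setminus\{0\}$ of the union of the maximal lateral domains with outer value $v$.

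The maximal lateral domains are the $\mathrm{CLE}_4$ holes of $U_j$ other than $U_{j+1}$, for $j\in\mathbb Z$. For a given $j$, they have outer value $v_j$, and their union is dense in $U_j\setminus\overline{U_{j+1}}$. Therefore
$$S_v=\bigcup_{j:\,v_j=v}\overline{U_j}\setminus U_{j+1}.$$
Thus the curves $\partial U_j$ of level $b$ are the connected components of $S_{b-\lambda}\cap S_{b+\lambda}$. The sign of such a $U_j$ is $+$ exactly when, near $\partial U_j$, the set $S_{b+\lambda}$ lies on the side of $0$.

The definition of $S_v$ is symmetric in $0$ and $\infty$. Exchanging these points, we find that the level domains around $\infty$ with closure avoiding $0$ have the same boundary curves, the same levels, and the opposite signs. ∎

We can therefore speak of **level loops** without choosing a side. A level loop is a Jordan curve whose two sides are level domains of the same level and opposite signs.

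### 2.4 Reversibility

*Proof of Theorem 1.1.1.* Take $(x,y)=(\infty,0)$ and $p=\delta$. For each integer $\rho$, run the $\delta$-exploration of the field in $E_\rho$.

On the event $\rho\overline{\mathbb U}\subset E_{\rho'}$, the exploration from $E_{\rho'}$ reaches $E_\rho$ at a stopping time, by Lemma 2.3.1 and Proposition 2.2.1. It then continues as the exploration from $E_\rho$. These sequences therefore fit together into one that satisfies condition 1. The Markov property in condition 2 holds given the part of the past that follows $E_{\rho'}$. Letting $\rho'\to\infty$, it holds given the whole past.

Now take any exploration from $\infty$ to $0$. Apply Lemma 2.3.1 and Proposition 2.2.1 in $O_{T_\rho}$, and let $\rho\to\infty$. We obtain the following description.

> $(\ast)$ The non-transition loops, with their levels and signs, are exactly the level loops with level in $\delta\mathbb Z$ that separate $x$ from $y$.

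In particular, the exploration passes through each $E_\rho$ at a stopping time, after which it is the exploration of the field in $E_\rho$. So it is the sequence constructed above. ∎

*Proof of Theorem 1.1.2.* The first assertion follows from $(\ast)$, which is symmetric in $x$ and $y$ by Proposition 2.3.3.

For the second, describe each loop by its level and by the sign of its side containing $y$. Take two consecutive common loops, and assume by symmetry that the first has type $(a,+)$. Between them, the exploration from $x$ visits only the types $(a+\delta,-)$ and $(a,+)$. The second loop has type $(a,-)$ or $(a+\delta,+)$. In either case, the exploration from $y$ visits between them only the types $(a+\delta,+)$ and $(a,-)$. The two lists are disjoint. ∎

## 3 Continuum exploration process

### 3.1 Exploration starting from the boundary

Put $\delta_k=2^{-k}\lambda$ and $\epsilon_k=\delta_k/2\lambda$ for $k\ge1$. Let $h$ be a GFF in a state $(O_0,H_0,\sigma_0)$, with target $y$. We recall the following from [WeW, WW1] and [WW2, Sections 3.1–3.3].

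**(B1) Construction.** Let $N_k$ be the first transition step of the $\delta_k$-exploration $(O^k_n)$. There is an exponential variable $\tau$ with $N_k=\lceil\tau/\epsilon_k\rceil$ for all $k$. For $u<\tau$,
$$O_u=\bigcup\{O^k_n:u<n\epsilon_k<\tau\},\qquad H_u=H_0+2\lambda\sigma_0u,\qquad\sigma_u=\sigma_0.$$
The domains $O^k_{N_k}$ converge to $O_\tau$ in the Carathéodory sense. At time $\tau$ the sign changes and the construction restarts. As $u\to\infty$, the domains shrink to $y$.

**(B2) Markov property.** Given the process up to a finite stopping time $T$, the field in $O_T$ is a GFF in the current state, and the future is its continuum exploration. The process is càdlàg: $O_u=\bigcup_{v>u}O_v$, and $O_{u-}$ is the component containing $y$ of the interior of $\bigcap_{v<u}O_v$.

**(B3) Bubbles.** After uniformizing $O_{u-}$, the jumps form a Poisson point process of simple loops, each touching the unit circle at one point. The bubble $\beta_u$ is the domain in $O_{u-}$ corresponding to the inside of this loop. Its boundary is a $\mathrm{CLE}_4$ loop, and almost surely no such loop passes through a fixed point. If $y\in\beta_u$, then $O_u=\beta_u$, and these are the transition times. Otherwise $O_u=O_{u-}\setminus\overline{\beta_u}$. Explorations with two different targets agree until the targets are separated. If both targets lie in $O_{u-}$, they have the same bubble at time $u$, if there is one.

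A conformal map between Jordan domains extends to a homeomorphism of their closures. Hence $\overline{\beta_u}$ is contained in $O_{u-}$ except for one point.

**Lemma 3.1.1.** *Fix $a\in\mathbb R$. Almost surely, the members of $\Gamma^{s(a)}_a(h)$ containing $y$ are exactly the signed domains $(O_u,\sigma_u)$ with $u>0$ and $H_u=a$.*

*Proof.* Assume $s(a)=+$, and let $T$ be the first positive time with $H_T=a$. The intervals between transitions are independent exponential variables. So $T$ is finite, it is not a transition time, and $\sigma_T=+$. Let $P$ be the hole around $y$ of the first passage set to $a+\lambda$. By (B2), it suffices to show that $O_T=P$.

*First*, suppose $T<\tau$. By (B1) and Lemma 2.3.1, $O_T$ is the union of the holes around $y$ of first passage sets to values decreasing to $a+\lambda$. These holes lie in $P$ by (A2), and their conformal radii converge to that of $P$ by (A1). So $O_T=P$.

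*Next*, suppose $T>\tau$. We show that $P$ is also the first passage hole to $a+\lambda$ of the field in $O_\tau$. Induction on the number of transitions before $T$ then completes the proof.

For large $k$, all intervals used up to step $N_k$ lie in $(-\infty,a+\lambda]$. By (A2), $P$ is the first passage hole of the field in $O^k_{N_k}$.

Let $\varphi_k,\varphi$ be the normalized Riemann maps from $\mathbb U$ onto $O^k_{N_k},O_\tau$, and let $v_k\to v$ be the boundary values in these domains. The fields $g_k=h\circ\varphi_k-v_k$ and $g=h\circ\varphi-v$ are zero-boundary GFFs, $g$ is independent of $v$, and $g_k\to g$ as distributions.

For $q>0$, let $P(g,q)$ be the hole around $0$ of the first passage set of $g$ to $q$. All the $g_k$ have the law of $g$, so Lusin's theorem gives $P(g_k,q)\to P(g,q)$ in probability, in the Carathéodory sense. For positive rationals $q<a+\lambda-v<q'$, monotonicity and passage to the limit give
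$$\varphi(P(g,q'))\subset P\subset\varphi(P(g,q)).$$
Let $q,q'\to a+\lambda-v$. By (A1) and independence, $P=\varphi(P(g,a+\lambda-v))$, as required. ∎

### 3.2 Exploration starting from an interior point

From now on $h$ is the whole-plane GFF, $p=2\lambda$, and $Q=\bigcup_k\delta_k\mathbb Z$.

**Proposition 3.2.1.** *The continuum exploration from $x$ to $y$ exists, is unique, and is determined by $h$ modulo $\mathbb R$. Its loops at the times in $\mathbb T=\{u:H_u\in Q\}$, with their levels and signs, are exactly the level loops with level in $Q$ that separate $x$ from $y$.*

*Proof.* Repeat the proof of Theorem 1.1.1, using Lemma 3.1.1 and (B2). In the uniqueness part, Lemma 3.1.1 is applied conditionally on $H_{T_\rho}$ modulo $2\lambda$. Two further points need checking.

The time interval is all of $\mathbb R$. Indeed, by scaling, the time from $E_\rho$ to $E_1$ has the law of the time from $E_1$ to $E_{1/\rho}$, which tends to infinity with $\rho$.

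The process does not depend on the additive constant. For fixed $t$, the exploration of $h+t$, with its levels lowered by $t$, is an exploration of $h$. Uniqueness and Fubini's theorem give the claim. ∎

We call the explorations from $x$ to $y$ and from $y$ to $x$ *forward* and *backward*. By Proposition 3.2.1 they visit the same loops with level in $Q$, in opposite orders.

For $s<t$ in $\mathbb T$, the number $2\lambda(t-s)$ is the total variation of the level along the loops with level in $Q$ between $L_s$ and $L_t$. This does not depend on the direction. We can therefore choose the time origins so that item 1 of Theorem 1.2.1 holds and
$$V_s=\hat{\mathbb C}\setminus\overline{O_s}\quad(s\in\mathbb T),\qquad O_u=\bigcup_{t\in\mathbb T,\,t>u}O_t,\qquad V_u=\bigcup_{s\in\mathbb T,\,s<u}V_s.\tag{3.2.1}$$
In particular, the transition times of the two explorations correspond.

### 3.3 Necklaces

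Take $(x,y)=(\infty,0)$. Call step $n$ of a $\delta_k$-exploration **regular** if neither $n-1$ nor $n$ is a transition. The **far holes** of a regular step are the holes of its two-valued set whose label differs from that of $O_n$.

Let $u\notin\mathbb T$ be a time that is not a transition time. Let $s_k<u<t_k$ be the nearest times at which the level lies in $\delta_k\mathbb Z$. For large $k$ there is no transition in $[s_k,t_k]$, and we consider only such $k$.

The times at which the level lies in $\delta_k\mathbb Z$ are covered by countably many stopping times, at which (B1) applies. Together with $(\ast)$, this shows that the passage from $L_{s_k}$ to $L_{t_k}$ is a regular step of the forward $\delta_k$-exploration. The opposite passage is a regular step of the backward one.

By (A4), $Z_k=L_{s_k}\cap L_{t_k}$ has at least two points. The components of $O_{s_k}\cap V_{t_k}$ are the **beads** of generation $k$. Each bead is a Jordan domain bounded by two arcs with common endpoints in $Z_k$: a **front arc**, which is a component of $L_{t_k}\setminus Z_k$, and a **rear arc**, which is a component of $L_{s_k}\setminus Z_k$.

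Closed beads meet only at common endpoints. The sets $Z_k$ increase, and each bead lies in a bead of the previous generation. By (A4), the front arc of a bead lies on the boundary of a forward far hole contained in that bead. Likewise, the rear arc lies on the boundary of a backward far hole contained in that bead.

We first control the far holes uniformly in $k$. Let $\mathcal J$ be the Polish space of injective continuous maps $\partial\mathbb U\to\mathbb C$, with the uniform topology. We say that a Jordan curve lies in a subset of $\mathcal J$ if one of its parametrizations does.

Let $\mathcal F_k(R)$ be the set of boundaries of far holes of diameter at least $1/R$, over all regular steps of the forward $\delta_k$-exploration with $R^{-1}\mathbb U\subset O_n\subset O_{n-1}\subset R\mathbb U$.

**Lemma 3.3.1.** *For all $R>1$ and $\eta>0$ there is a compact set $\mathcal C\subset\mathcal J$ such that $\mathbb P[\mathcal F_k(R)\subset\mathcal C]\ge1-\eta$ for every $k$.*

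*Proof.* Write $\delta=\delta_k$. The map $h\mapsto h+\delta$ preserves the law of the field, keeps the domains of the $\delta$-exploration, and changes the parity of $H_n/\delta$. It thus suffices to treat the steps with $H_n\in2\delta\mathbb Z$.

Choose $\rho$, independently of $k$, so that $R\overline{\mathbb U}\subset E_\rho$ with probability close to one. The level of $E_\rho$ lies in $2\lambda\mathbb Z\subset2\delta\mathbb Z$. Counting from $E_\rho$, the steps to be treated are therefore the even ones.

Each step uses an interval of length $2\lambda$ with one endpoint, the *near* one, at distance $\delta$ from the current boundary value. Mark the holes as near or far according to their labels. By the symmetry $h\mapsto-h$, the law of the sequence of marked sets does not depend on whether we put the near endpoint above or below the current value at each step. We may therefore realize this sequence with an auxiliary zero-boundary GFF $g$ in $E_\rho$, putting the near endpoint above at odd steps and below at even steps.

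Suppose that after an even number of steps the current label is $v\in2\lambda\mathbb Z$. The next step uses $[v+\delta-2\lambda,v+\delta]$. The step after it uses
$$[v,v+2\lambda]\ \text{ following a near hole},\qquad[v-2\lambda,v]\ \text{ following a far hole}.$$
All three intervals lie in $[v-2\lambda,v+2\lambda]$.

By (A2) and induction, the following holds after any even number of steps: the $\mathrm{CLE}_4$ holes of the current domain are $\mathrm{CLE}_4$ holes of some nested $\mathrm{CLE}_4$ domain of $g$ that contains it. Here $E_\rho$ counts as a nested domain. Indeed, if the label returns to $v$ after two steps, the same nested domain serves. If the label becomes $v\pm2\lambda$, the new domain is itself a nested domain.

A regular even step follows a near hole, so its far holes have label $v+2\lambda$. They are therefore $\mathrm{CLE}_4$ holes of a nested domain containing $O_n$.

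By (A3), only finitely many nested domains contain $R^{-1}\mathbb U$, and each has finitely many holes of diameter at least $1/R$. The curves under consideration are thus distributed as a subfamily of a finite random family of Jordan curves whose law does not depend on $k$. Since $\mathcal J$ is Polish, this family lies in a fixed compact set with probability close to one. ∎

Apply the lemma to both explorations and all integers $R\ge2$, with $\eta2^{-R}$ in place of $\eta$. With probability at least $1-2\eta$, all the inclusions hold together for infinitely many $k$. Letting $\eta\to0$ gives the following.

> $(\ast\ast)$ Almost surely there is an infinite set $\mathcal N\subset\mathbb N$ such that, for every $R$, the family $\bigcup_{k\in\mathcal N}\mathcal F_k(R)$ and its backward analogue lie in compact subsets of $\mathcal J$.

The set $\mathcal N$ does not depend on $u$. This is what allows us to treat all times at once.

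**Lemma 3.3.2.** *Almost surely, the following hold for every $u\notin\mathbb T$ that is not a transition time.*

1. *If a rational point $w$ lies in a forward far hole of the step $[s_k,t_k]$ for infinitely many $k$, then the forward exploration jumps at $u$ and $w\in\beta_u$. The same holds for the backward exploration.*
2. *The two explorations do not both jump at $u$.*

*Proof.* *First*, fix a rational point $w\ne y$, and let $S$ be the first time with $w\notin O_S$. Before $S$, the exploration from $x$ to $w$ coincides with the forward exploration. We claim that, almost surely on $\{w\notin O_{S-}\}$, neither of these two processes jumps at $S$.

On this event, the Green's function of $O_v$ at $(y,w)$ is positive for $v<S$ and tends to $0$ as $v\uparrow S$. The times at which it falls below $1/m$ are stopping times for both processes. They are smaller than $S$ and increase to $S$. A Poisson point process almost surely has no point at a time announced in this way, so the claim follows from (B3).

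*Second*, let $w$ be as in item 1. Then $w$ lies in a bead of every generation, so $S=u$. By (B1), the exploration from $x$ to $w$ has a transition in $(s_k,t_k]$ for infinitely many $k$. It therefore has one at $u$. The claim gives $w\in O_{u-}$, and (B3) gives item 1.

*Finally*, suppose that both explorations jump at $u$, and take a rational point $w$ in the backward bubble. It lies in a bead of every generation, so again $S=u$. By the claim, $w\in O_{u-}$, and hence $w\in\beta_u$.

By (B3), the explorations from $x$ to $w$ and from $y$ to $w$ both change sign at the moment when they separate $w$ from the other starting point. Just before this moment their signs are $\sigma_u$ and $-\sigma_u$. So their signs are opposite just after it as well.

After this moment, however, both explorations visit the level domains with level in $Q$ that contain $w$ and whose closures avoid $x$ and $y$. They visit them in the same order and with the same signs, by Proposition 3.2.1. This is a contradiction. ∎

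The last ingredient is deterministic.

**Lemma 3.3.3.** *Suppose that $\sup_B\operatorname{diam}(\overline B\cap\overline{V_u})\to0$ along a sequence of $k$, where $B$ ranges over the beads of generation $k$. Then $V_u$ is a Jordan domain whose boundary contains every $Z_k$.*

*Proof.* For $j\ge k$, the curve $L_{s_j}$ passes through $Z_k$ and crosses each closed bead of generation $k$ once, from one endpoint to the other. We can thus choose homeomorphisms $f_k:\partial\mathbb U\to L_{s_k}$ such that, for $j\ge k$, the maps $f_j$ and $f_k$ agree on $f_k^{-1}(Z_k)$ and send each complementary interval into the same closed bead.

All these curves lie in $\overline{V_u}$. By the hypothesis, $f_k$ converges uniformly to a map $f$. Its image $J$ contains every $Z_k$, so $f$ is not constant.

If $f$ is not constant on an open arc, then for large $k$ this arc contains at least three points of $f_k^{-1}(Z_k)$. Suppose that $f$ is constant on neither arc between $\theta$ and $\theta'$. For large $k$, the closed beads or points of $Z_k$ corresponding to $\theta$ and $\theta'$ are then disjoint, so $f(\theta)\ne f(\theta')$. Hence $J$ is a Jordan curve.

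The connected open set $V_u=\bigcup_kV_{s_k}$ avoids $J$, so it lies in the side of $J$ containing $x$. Any point of that side is joined to $x$ by a path avoiding $J$. This path avoids $L_{s_k}$ for large $k$, so the point belongs to $V_u$. ∎

### 3.4 Reversibility

*Proof of Theorem 1.2.1.* Determination by the field and item 1 were proved in Section 3.2. A time $u\in\mathbb T$ is not a transition time. By (3.2.1), $O_u$ and $V_u$ are then the two sides of a Jordan curve, which leaves no room for a bubble.

Now let $u\notin\mathbb T$ be a time that is not a transition time, and let $k\to\infty$ along $\mathcal N$. By (3.2.1),
$$K:=\hat{\mathbb C}\setminus(O_u\cup V_u)=\bigcap_k\Big(Z_k\cup\bigcup_{B\text{ of generation }k}\overline B\Big).\tag{3.4.1}$$

*First*, we show that large arcs come from bubbles. Suppose that, for infinitely many $k\in\mathcal N$, a bead $B_k'$ has a front arc of diameter at least $\varepsilon>0$. All the beads lie in a fixed compact annulus. By $(\ast\ast)$, the far holes bordering these arcs have boundaries in a compact subset of $\mathcal J$, so they contain discs of a fixed radius. Some rational point therefore lies in infinitely many of them.

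By Lemma 3.3.2, the forward exploration jumps at $u$, and $B_k'$ meets $\beta_u$ for infinitely many $k$. The same argument applies to rear arcs and the backward exploration.

By item 2 of Lemma 3.3.2 and the symmetry $z\mapsto1/z$, we may assume that the backward exploration does not jump at $u$. The diameters of the rear arcs then tend to zero uniformly.

*Second*, suppose that the forward exploration does not jump either. Then the front arcs also shrink uniformly, and hence so do the beads. By Lemma 3.3.3, $V_u$ is a Jordan domain and $Z_k\subset\partial V_u$. By (3.4.1), $K=\partial V_u$. This proves item 2.

*Third*, suppose that the forward exploration jumps, with bubble $\beta=\beta_u$. For each $k$, the bubble lies in one bead $B_k$. By the first step, the diameters of all other beads tend to zero uniformly. We claim that
$$\bigcap_k\overline{B_k}=\overline\beta.\tag{3.4.2}$$

The rear arc of $B_k$ has diameter tending to zero. So the front arc has diameter bounded below, while the distance between its endpoints tends to zero. By $(\ast\ast)$, along a subsequence, the boundaries of the far holes carrying these front arcs converge in $\mathcal J$ to a Jordan curve $J$. Since the limit is injective, the parameter intervals of the front arcs must fill the circle in the limit. Hence $\partial B_k\to J$ in the Hausdorff metric along this subsequence.

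The curve $J$ avoids $\beta$ and $y$. Each compact connected set disjoint from $J$ is eventually disjoint from $\partial B_k$. Since the $B_k$ decrease, the side $\beta'$ of $J$ containing $\beta$ lies in every $B_k$, and the side containing $y$ is disjoint from $\bigcap_k\overline{B_k}$. Thus $\bigcap_k\overline{B_k}=\overline{\beta'}$.

The connected open set $\beta'$ lies in every $O_{s_k}$ and meets $O_{u-}$, so $\beta'\subset O_{u-}$. It avoids $O_u=O_{u-}\setminus\overline\beta$. Therefore $\beta'=\beta$, which proves (3.4.2).

All but one point of $\overline\beta$ lie in $O_{u-}$, which is disjoint from $\overline{V_u}$. So $\overline\beta\cap\overline{V_u}$ has at most one point, and (3.4.2) gives $\operatorname{diam}(\overline{B_k}\cap\overline{V_u})\to0$. By Lemma 3.3.3, $V_u$ is a Jordan domain.

The endpoints of $B_k$ lie on $\partial V_u$ and accumulate on $\overline\beta$. Hence $\overline\beta\cap\overline{V_u}$ is exactly one point. By (3.4.1), $K=\partial V_u\cup\overline\beta$. So $V_u$ and $\beta$ are the lobes of a figure-eight with outer face $O_u$. This proves item 4.

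*Finally*, let $u$ be a transition time, so that $O_u=\beta_u$. Choose a rational point $w\in O_{u-}\setminus\overline{\beta_u}$. By (B3), the exploration from $x$ to $w$ has the same past and the same bubble at time $u$, and makes no transition there. By (3.2.1), it has the same domain $V_u$.

Item 4 holds almost surely for all the pairs $(x,w)$ with $w$ rational. It shows that $V_u$ and $\beta_u$ are the lobes of a figure-eight. This proves item 3. ∎

*Proof of Corollary 1.2.2.* The statement about $L_u$ is part of Theorem 1.2.1. If the forward exploration does not jump at $u$, then $O_{u-}=O_u$ is a Jordan domain by item 2 or item 4. If it jumps, then $V_u$ is a Jordan domain, and (3.2.1) gives $O_{u-}=\hat{\mathbb C}\setminus\overline{V_u}$.

After $E_\rho$, the process is the exploration of a GFF in the Jordan domain $E_\rho$. Conformal maps between Jordan domains extend to homeomorphisms of the closures, so the conclusions hold in every Jordan domain. ∎

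**Remark 3.4.1.** By $(\ast)$, the $\delta$-explorations from $x$ and from $y$ to a common target $w$ coincide from the first *non-transition* loop that separates $w$ from both starting points. They need not coincide at the very first separating loop, contrary to the statement of [WW2, Theorem 1.1.3].

To see this, take $\delta=\delta_1$. For some fixed $w$, with positive probability $w$ lies in a bead between loops $L_s$ and $L_t$ of levels $a$ and $a+\delta$, as in Section 3.3. The exploration from $x$ separates $w$ from $y$ one step after $L_s$, with boundary value $a+\delta\pm\lambda$. The exploration from $y$ separates $w$ from $x$ one step after $L_t$, with boundary value $a\pm\lambda$. These values differ. The boundary value is determined by the domain and the field, so the two domains differ.
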